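# Density expansion for the mobility in a quantum Lorentz model with scatterers of finite size and strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density expansion of the conductivity and mobility in a three-dimensional quantum Lorentz model without assuming that the scatterers are weak or pointlike. The coefficient of the $n^2\ln n$ term is obtained for any central potential of finite range, as an explicit double integral involving only the phase shifts. For pure s-wave scattering it has the known weak-scattering value at every phase shift. For hard spheres we also determine the leading correction in the ratio of the radius to the thermal wavelength, previously left as an error term. This correction contains a second logarithm. For parameters appropriate to electrons in helium, it is larger than the $n^2\ln n$ term and has the opposite sign.

## I. INTRODUCTION

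Transport coefficients have no power series in the density $n$. A particle can return to a scatterer that it has met before, and the phase space for such ring collisions diverges until it is cut off by the mean free path. In three dimensions this leaves a term $n^2\ln n$ relative to the Boltzmann result [1]. Van Leeuwen and Weijland analyzed this term in the classical Lorentz gas [2]. Langer and Neal [3], and Résibois and Velarde [4], showed that the divergence also occurs in quantum mechanics.

The quantum coefficients are known when the scattering length $a$ is negligible compared with the wavelength. Building on work of Kirkpatrick, Dorfman, and Belitz [5,6], Wysokiński, Park, Belitz, and Kirkpatrick [7] obtained for thermal electrons

$$
\mu/\mu_B=1+\mu_1\chi+\mu_{2\log}\chi^2\ln\chi+\mu_2\chi^2+O(\chi a/\lambda)+o(\chi^2), \tag{1.1}
$$

with $\mu_1=-\pi^{3/2}/6$, $\mu_{2\log}=(\pi^2-4)/32$, and $\mu_2=0.236\ldots$. Here $\mu_B$ is the Boltzmann mobility, $\lambda=(2\pi^2\hbar^2/mk_BT)^{1/2}$, $l=1/4\pi na^2$, and $\chi=\lambda/\pi l$. They estimated the term of order $\chi a/\lambda$ to be negligible, and proposed to detect the logarithm in helium gas at $0.1<\chi<0.2$.

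Eckert, Buchleitner, and Wellens later calculated the first-order and logarithmic corrections to the mean free paths, again for white-noise disorder [8]. Two-scatterer corrections have been studied for resonant point scatterers [9] and, in the self-energy, for scatterers of finite size [10]. To our knowledge, neither the logarithmic coefficient for general phase shifts nor the $\chi a/\lambda$ term in Eq. (1.1) has been calculated. We determine both.

For the first result, let a scatterer have phase shifts $\delta_L$ at wavenumber $k$, total cross section $Q$, and transport cross section $Q_t$. Let $s(\alpha)$ be its differential cross section at scattering angle $\pi-\alpha$. As $n\to0$ the conductivity obeys

$$
\sigma/\sigma_B=1+An+Bn^2\ln n+O(n^2), \tag{1.2a}
$$

where $A$ is independent of $n$ and

$$
B=\frac{2\pi}{Q_t}\int_\triangle s(\alpha_2)s(\alpha_3)\left[Q_t^2\cos\alpha_1+w(\alpha_1)\right]-2QQ_t\,s(0). \tag{1.2b}
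$$

The symbol $\int_\triangle$ means $\int d\alpha_1d\alpha_2$ over the angles of a triangle, $\alpha_i>0$ and $\alpha_1+\alpha_2+\alpha_3=\pi$. With $z=\cos\alpha$, $\Delta_L=\delta_{L+1}-\delta_L$, and Legendre polynomials $P_L(z)$,

$$
\begin{aligned}
w(\alpha)=\frac{8\pi^2}{k^4}\Big\{&(1+z)\Big[\sum_{L\ge0}\sin^2\!\Delta_L\,(P'_{L+1}-P'_L)\Big]^2\\
+&(1-z)\Big[\sum_{L\ge0}\sin\Delta_L\cos\Delta_L\,(P'_{L+1}+P'_L)\Big]^2\Big\}.
\end{aligned} \tag{1.2c}
$$

The second result concerns uncorrelated hard spheres of radius $a\ll\lambda$. The term $O(\chi a/\lambda)$ in Eq. (1.1) must be replaced by

$$
\frac{\delta\mu}{\mu_B}=\pi\chi\frac a\lambda\left[8\ln\frac{\lambda}{8\pi a}+\frac{25}{6}-\frac83\ln2-4\gamma_E-J\right]. \tag{1.3}
$$

Here $\gamma_E$ is Euler's constant, and $J\approx3.5$ is an integral over the capacitance of two spheres, Eq. (2.17).

Section II defines the model and derives Eqs. (1.2) and (1.3). Section III discusses their status and their consequences for experiment. Two appendices contain technical details.

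## II. DENSITY EXPANSION FOR THE MOBILITY

### A. The Model

We set $\hbar=2m=1$ and consider noninteracting electrons of energy $E=k^2$, with

$$
H=-\nabla^2+\sum_iV(|{\bf r}-{\bf r}_i|). \tag{2.1}
$$

The sites ${\bf r}_i$ are independent and uniformly distributed with density $n$, and $V$ has finite range. The scattering amplitude is $f(\cos\theta)$, so that $s(\alpha)=|f(-\cos\alpha)|^2$. The Boltzmann mean free paths are $l=1/nQ$ and $l_t=1/nQ_t$. The Boltzmann conductivity per spin is $\sigma_B=e^2k^2l_t/6\pi^2$.

We evaluate the Kubo formula with the impurity technique of Edwards [11]. All lines are exact averaged Green's functions $G^{R,A}$, and consecutive scatterings at one site are summed into a $t$ matrix. To leading order in $n$, the on-shell $t$ matrix is $-4\pi f$, and at large distances

$$
G^R(r)\simeq-\frac{1}{4\pi r}\,e^{ikr-r/2l}. \tag{2.2}
$$

### B. Diagrammatic Expansion of the Conductivity

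#### 1. Reduction to the irreducible vertex

The self-energy contains no logarithm of $n$. To see this, note that the phase of a skeleton diagram is $k$ times the length of its path, minus ${\bf p}$ dotted into its end-to-end vector. A skeleton path through several sites must double back. For $p$ near $k$, the phase therefore grows at least in proportion to the diameter of the configuration. Integrating by parts in this diameter gives a regular expansion in $1/l$.

The same argument applies to the density of states and to the $G^RG^R$ and $G^AG^A$ terms of the Kubo formula. The ladder sum of single-site vertices is also regular. It requires only momentum integrals of $|G^R_p|^2$ against functions that are smooth on shell.

A logarithm can thus come only from the part of the irreducible vertex that involves two or more sites. We call this part $(4\pi)^2U({\bf p},{\bf p}')$. Insert it once between two ladder-dressed current vertices $2p_xl_t/l$. Each radial integral $\int d^3p\,(2\pi)^{-3}|G_p^R|^2$ gives $l\int d\hat p/(4\pi)^2$, so

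$$
\frac{\delta\sigma}{\sigma_B}=\frac{l_t}{4\pi}\int d\hat p\,d\hat p'\;\hat{\bf p}\cdot\hat{\bf p}'\;U(k\hat{\bf p},k\hat{\bf p}'). \tag{2.3}
$$

The finite width of $|G^R_p|^2$ must be retained in one respect. Its Fourier transform is proportional to ${\rm Im}\,G^R(r)$. Hence the plane waves in Eq. (2.3) are damped, and at large $r$

$$
\int d\hat p\,\phi(\hat{\bf p})e^{ik\hat{\bf p}\cdot{\bf r}}\;\to\;\frac{2\pi}{ikr}\left[\phi(\hat{\bf r})e^{ikr}-\phi(-\hat{\bf r})e^{-ikr}\right]e^{-r/2l}. \tag{2.4}
$$

#### 2. Power counting

A diagram for $U$ consists of a retarded path and an advanced path through $N\ge2$ sites. The $\hat p$ integral joins the first sites of the two paths, and the $\hat p'$ integral joins their last sites. The diagram thereby becomes one closed walk. We call each step between different sites a *link*. By Eqs. (2.2) and (2.4), every link is bounded by a constant times $e^{-r/2l}/(r+r_0)$, where $r_0$ is a fixed microscopic length.

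*Every proper, nonempty subset of the sites is joined to the rest by at least four links.* Indeed, the number of such links is even, because the walk is closed. If it were two, cutting those links would either detach a self-energy insertion or split the diagram in the two-particle channel. Neither is possible for an irreducible skeleton diagram.

The diagram contributes $n^{N-1}$ times an integral over $3(N-1)$ coordinates. Divide the integration domain according to the scales $r_0=\rho_0<\rho_1<\dots<\rho_{N-1}\lesssim l$ at which sites merge into clusters. Between $\rho_{j-1}$ and $\rho_j$ there are $N_j=N-j+1$ clusters, joined by $M_j\ge2N_j$ links. The integral is therefore bounded by a constant times

$$
\int\prod_j d\ln\rho_j\,\Big(\frac{\rho_j}{\rho_{j-1}}\Big)^{\omega_j},\qquad \omega_j=3(N_j-1)-M_j\le N_j-3. \tag{2.5}
$$

There are three cases.

- **$N\ge4$.** Only $\omega_1$ can be as large as $N-3$. The integral is $O(l^{N-3})$, and the diagram is $O(n^2)$ with no logarithm.
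- **$N=3$.** Here $\omega_1\le0$ and $\omega_2\le-1$. A logarithm requires exactly six links, with all three distances large.
- **$N=2$.** The integral converges at $l=\infty$ and contributes to $A$. Expanding the damping to first order in $1/l$ adds one power of $r$. This gives a logarithm only if there are exactly four links.

The same bounds show that each further insertion of $U$ costs a factor $n$. Repeated insertions are therefore $O(n^2)$.

In the two logarithmic cases every site has four links, and only the leading far-field forms matter. Each link carries a phase $e^{ikr}$ or $e^{-ikr}$, and we call it retarded or advanced accordingly.

If these phases do not cancel identically, no logarithm results. For $N=2$ this follows by integration by parts. For $N=3$ the total phase is $k\rho\varphi$, where $\rho$ is the size of the triangle and $\varphi$ depends on its shape. The integral $\int d\rho\,e^{ik\rho\varphi}/\rho$ is bounded by a constant plus $|\ln|\varphi||$, which is integrable over shapes.

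Cancellation requires equally many retarded and advanced links between each pair of sites. Every site then has two retarded links, so the retarded links form a single ring through all the sites. The advanced links traverse the same ring, in the same or the opposite direction. Both traversals begin and end at one site, which we label 1.

The same reasoning shows that for $N\ge4$ only rings survive at order $n^2$. Their sum is a Boltzmann return probability, which is finite in three dimensions.

#### 3. Evaluation of the rings

Let the retarded link leave site 1 along ${\bf u}$ and the advanced link along ${\bf u}'$. There are three ways for this to happen. Both paths may start with a scattering at site 1. Alternatively, one of the two links may be the corresponding half of Eq. (2.4), in which case only the other path scatters at site 1. The three terms add up to

$$
{\bf W}({\bf u},{\bf u}')=\int d\hat p\;\hat{\bf p}\,f({\bf u}\cdot\hat{\bf p})f^*({\bf u}'\cdot\hat{\bf p})
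+\frac{2\pi i}{k}\left[{\bf u}'f({\bf u}\cdot{\bf u}')-{\bf u}f^*({\bf u}\cdot{\bf u}')\right]. \tag{2.6}
$$

The $\hat p'$ integral gives the same function of the two arrival directions. All nine combinations of starting and ending terms are irreducible skeleton diagrams, since site 1 occurs at both ends.

Splitting the current vertex into retarded and advanced halves is familiar from the theory of ballistic weak localization [12]. Equation (2.6) applies this step to the full $t$ matrix.

From Eq. (2.6) and the optical theorem,

$$
{\bf W}({\bf u},{\bf u})=-Q_t{\bf u},\qquad
{\bf W}(-{\bf u}',-{\bf u})=-{\bf W}({\bf u},{\bf u}')^*. \tag{2.7}
$$

Appendix A shows that $|{\bf W}({\bf u},{\bf u}')|^2=w(\alpha)$ when ${\bf u}\cdot{\bf u}'=\cos\alpha$.

For $N=2$, both links leave along ${\bf u}$ and return along $-{\bf u}$. The two vertices give $-Q_t^2$, and Eq. (2.3) becomes

$$
-\frac{l_t}{4\pi}n^2Q_t^2s(0)\int_{r>r_0}\frac{d^3r}{r^4}\,e^{-2r/l}
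=\text{const}\times n+2n^2QQ_t\,s(0)\ln\frac l{r_0}+O(n^2). \tag{2.8}
$$

For $N=3$, let $\alpha_i$ be the interior angle at site $i$. Let ${\bf u}$ and ${\bf u}'$ point from site 1 to sites 2 and 3. By Eq. (2.7), the vertex factors are

$$
\begin{aligned}
\text{same direction:}&\quad{\bf W}({\bf u},{\bf u})\cdot{\bf W}(-{\bf u}',-{\bf u}')=-Q_t^2\cos\alpha_1,\\
\text{opposite directions:}&\quad{\bf W}({\bf u},{\bf u}')\cdot{\bf W}(-{\bf u}',-{\bf u})=-w(\alpha_1).
\end{aligned}
$$

In either case sites 2 and 3 supply $s(\alpha_2)s(\alpha_3)$. The contribution is

$$
-\frac{l_t}{4\pi}n^3\int\frac{d^3r_2\,d^3r_3}{r_{12}^2r_{23}^2r_{31}^2}\,e^{-(r_{12}+r_{23}+r_{31})/l}\,
s(\alpha_2)s(\alpha_3)\left[Q_t^2\cos\alpha_1+w(\alpha_1)\right]. \tag{2.9}
$$

Write the sides as $\rho\sin\alpha_i$. Then

$$
\frac{d^3r_2\,d^3r_3}{r_{12}^2r_{23}^2r_{31}^2}=8\pi^2\,d\ln r_{12}\,d\ln r_{23}\,d\ln r_{31}=8\pi^2\,d\ln\rho\;d\alpha_1d\alpha_2 . \tag{2.10}
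$$

The Jacobian in the last step is $\sum_{i<j}\cot\alpha_i\cot\alpha_j$, which equals 1 for any triangle. The $\rho$ integral gives $\ln(l/r_0)$ plus an integrable function of the angles. Adding Eqs. (2.8) and (2.9), and using $\ln l=-\ln n+\text{const}$, we obtain Eq. (1.2).

#### 4. Special cases

Define $\sigma_{2\log}=4k^2B/Q_t^2$, which is the coefficient of $x^2\ln x$ with $x=1/2kl_t$. We need the elementary integrals

$$
\int_\triangle1=\frac{\pi^2}2,\quad\int_\triangle\cos\alpha_1=2,\quad\int_\triangle\cos^2\alpha_1=\frac{\pi^2}4,\quad\int_\triangle\cos\alpha_1\cos\alpha_2=0 .
$$

*Pure s-wave scattering.* Here $s=\sin^2\delta_0/k^2$, $Q=Q_t=4\pi s$, and $w=8\pi^2s(1-z\cos2\delta_0)/k^2$. The time-reversed triangle, the direct triangle, and the two-site ring give, in that order,

$$
\sigma_{2\log}=\Big(\frac{\pi^2}2-2\cos2\delta_0\Big)+4\sin^2\delta_0-8\sin^2\delta_0=\frac{\pi^2-4}2 . \tag{2.11}
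$$

For $\delta_0\to0$ this reproduces the result of Refs. [6,7]. The dependence on $\delta_0$ cancels, so the same value holds even in the unitary limit.

*Hard spheres, $\eta=(ka)^2\ll1$.* By Eq. (2.11), only s–p interference can change $\sigma_{2\log}$ at order $\eta$. Since $f\propto1+\eta\cos\theta$, it multiplies $s(\alpha)$ by $1-2\eta\cos\alpha$, $w(\alpha)$ by $1+2\eta\cos\alpha$, and $Q_t$ by $1-2\eta/3$. Thus

$$
\sigma_{2\log}=(1+2\eta)\Big[\frac{\pi^2-4}2-\Big(4+\frac{\pi^2}2\Big)\eta\Big]+O(\eta^2)=\frac{\pi^2-4}2-\frac{16-\pi^2}2\,\eta+O(\eta^2). \tag{2.12}
$$

*Hard spheres, $ka\gg1$.* The semiclassical evaluation in Appendix A gives

$$
B\to\frac{\pi^2a^6}4\,(2\Omega-1),\qquad\Omega\approx0.82 . \tag{2.13}
$$

### C. Corrections of Order $a/l$

We now take hard spheres with $ka\ll1$, and write $l=1/4\pi na^2$ and $\nu=a/l=4\pi na^3$. The mean potential $4\pi na$ need not be small compared with the kinetic energy. We therefore expand at fixed $K$, the real part of the wavenumber in the medium. We write the conductivity as $\sigma=e^2K^2l^*/6\pi^2$ and calculate $l/l^*$ to first order in $\nu$ and $1/Kl$.

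At fixed energy, well-separated spheres act only through their phase shifts, $\delta_0=-ka$ and $\delta_1\simeq-(ka)^3/3$. We first replace them by point scatterers with these phase shifts, and then correct for close pairs.

**Single sites.** The $t$ matrix is $t_0+4\pi a^3{\bf p}\cdot{\bf p}'$, with

$$
\frac{4\pi}{t_0}=\frac1{a(1+Ea^2/3)}+i\kappa .
$$

The complex wavenumber $\kappa\simeq K+i/2l$ appears because the lines inside the $t$ matrix are dressed. It is determined by

$$
(G^R)^{-1}=E-(1+\nu)p^2-nt_0=(1+\nu)(\kappa^2-p^2).
$$

Since ${\rm Re}\,t_0=4\pi a(1+Ea^2/3-K^2a^2)$ up to a constant, the real part gives

$$
K^2=(1-\nu/3)(E-E_0),\qquad E_0\simeq4\pi na . \tag{2.14}
$$

The imaginary part gives ${\rm Im}\,\kappa^2/K=n|t_0|^2/[4\pi(1+\nu)^2]$, where

$$
|t_0|^2=(4\pi a)^2\left[1+\nu+\tfrac23Ea^2-K^2a^2\right],\qquad Ea^2=K^2a^2+\nu .
$$

In the Kubo bubble, the factors $1+\nu$ in the currents cancel those in the Green's functions, leaving $1/l^*={\rm Im}\,\kappa^2/K$. The ladder of s–p interference vertices multiplies this by $1-\frac23K^2a^2$. Hence

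$$
(l/l^*)_{\rm single}=1-K^2a^2-\nu/3 . \tag{2.15}
$$

The first two terms are the Boltzmann result.

**Pairs.** To first order in $n$, the Ward identity [13] states that the self-energy accompanying $U$ changes the scattering rate per unit length by $\int d\hat p'\,U$. Combining this with Eq. (2.3) gives

$$
\delta(1/l^*)=\int d\hat p'\,(1-\hat{\bf p}\cdot\hat{\bf p}')\,U .
$$

The real part of the pair self-energy matters only at second order in $1/Kl$.

We need $U$ through order $a^5$. At this order only s waves enter, with $f=-a(1-iKa)$. The two paths are alternating words in the labels 1 and 2, with four or five letters in total. Each label must occur at least twice, and the ladder $(12;12)$ is reducible. Table I lists all remaining pairs of words.

*TABLE I. Two-site diagrams, up to exchange of the labels. Their contribution to $l/l^*$ is $(n/a^2)\int d^3r$ of the second column. The spherical Bessel functions have argument $Kr$.*

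| Paths (retarded; advanced) | Angular average with weight $1-\hat{\bf p}\cdot\hat{\bf p}'$ |
|---|---|
| $(12;21)$ | $a^4(j_0^2+j_1^2)/r^2$ |
| $(121;2)$ + c.c. | $2a^4\,{\rm Re}[(1-2iKa)e^{2iKr}]\,(j_0^2-j_1^2)/r^2$ |
| $(1212;1)$, $(1212;2)$ + c.c. | $-4a^5\cos(3Kr)\,j_0/r^3$ |
| $(121;12)$, $(121;21)$ + c.c. | $-4a^5\cos(Kr)\,j_0/r^3$ |

The last two rows diverge at small $r$. We cut them off at $r_1$, with $a\ll r_1\ll1/K$. The integrals are done in Appendix B, with the result

$$
(l/l^*)_{\rm pair}=\frac{2\pi}{3Kl}+\frac{4\nu}3(1+2\ln2)+8\nu\left[\ln(4Kr_1)+\gamma_E-1\right]. \tag{2.16}
$$

The first term is the known first-order correction [6].

**Close pairs.** Two spheres at a distance $r=ay\ll1/K$ act as one s-wave scatterer. The zero-energy Schrödinger equation is Laplace's equation, so the scattering length of the pair is its capacitance, $a\,c(y)$.

Such pairs add $\frac12n^2a^2\int d^3r\,(c^2-2)$ to the vertex. The method of images gives

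$$
c^2-2=2-8/y+12/y^2-16/y^3+O(y^{-4}).
$$

The point-scatterer diagrams, including the reducible ones, already contain the first three terms for all $r$. They contain the fourth term for $r>r_1$; it is the small-$r$ limit of the last two rows of Table I. The missing contribution to $l/l^*$ is therefore $\nu[J-8\ln(r_1/a)]$, where

$$
J=\lim_{Y\to\infty}\left\{\frac12\int_0^Ydy\left[y^2c(y)^2-4y^2+8y-12\right]+8\ln Y\right\}. \tag{2.17}
$$

In the sum of all contributions $r_1$ cancels, as it must:

$$
\frac l{l^*}=1-K^2a^2+\frac{2\pi}{3Kl}+\nu\left[8\ln(4Ka)+8\gamma_E+\frac83\ln2-7+J\right]. \tag{2.18}
$$

### D. The Electron Mobility

Let ${\cal N}(E)$ be the number of states per volume below $E$. For nondegenerate electrons, the Kubo–Greenwood formula and an integration by parts give

$$
\mu=\frac{\int dE\,e^{-\beta E}\sigma(E)}{e\int dE\,e^{-\beta E}{\cal N}(E)},\qquad\beta=1/k_BT. \tag{2.19}
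$$

The first-order term of ${\cal N}$ is fixed by the Friedel sum rule, ${\cal N}=k^3/6\pi^2+(n/\pi)(\delta_0+3\delta_1)$. Expressed through $K$ by Eq. (2.14), this reads

$$
{\cal N}=(1-\nu)K^3/6\pi^2 .
$$

The shift $E_0$ cancels in Eq. (2.19). The factors $1-\nu$ and $1-\nu/3$ together change $\mu$ by the relative amount $\nu+\nu/6$.

It remains to average $l^*$ with the weight $\epsilon e^{-\epsilon}d\epsilon$, where $\epsilon=\beta(E-E_0)$ and $K\simeq2\pi\sqrt\epsilon/\lambda$. We have $\langle\epsilon^{-1/2}\rangle=\sqrt\pi/2$, which reproduces $\mu_1$, and $\langle\ln\epsilon\rangle=1-\gamma_E$. The term proportional to $\nu$ is

$$
\nu\left[\frac76-8\ln\frac{8\pi a}\lambda-4(1-\gamma_E)-8\gamma_E-\frac83\ln2+7-J\right]. \tag{2.20}
$$

Since $\nu=\pi\chi a/\lambda$, this is Eq. (1.3).

The term $K^2a^2$ belongs to $\mu_B$, which is to be calculated with the exact hard-sphere cross section. The remaining finite-size errors are of order $\chi a^2/\lambda^2$ and $\chi^2a/\lambda$, up to logarithms.

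For general scatterers, Eq. (2.19) shows that the $n^2\ln n$ coefficient of the mobility is the average of $B$ with the weight $\sigma_B(E)e^{-\beta E}$.

## III. DISCUSSION

We address three questions: what has been established, what the logarithm measures, and what follows for helium.

**Status of the results.** As in Refs. [5–7], the expansion is asymptotic and is derived diagram by diagram. We do not prove that the diagrammatic series converges. We have not recalculated $\mu_2$, and $A$ has been evaluated only for $ka\ll1$. The constants $J$ and $\Omega$ are defined exactly by integrals, and their decimal values are hand quadratures.

Besides recovering $\mu_1$ and $\mu_{2\log}$, the calculation passes two checks from particle conservation. First, replacing $\hat{\bf p}$ by 1 in Eq. (2.6) gives zero by unitarity. The Ward identity requires this, since the self-energy has no logarithm. Second, the diagrams of Table I satisfy the Ward identity at orders $a^4$ and $a^5$ (Appendix B).

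**Origin of the logarithm.** Equation (1.2b) contains the classical ring collisions and the time-reversed loops of weak localization in one formula. For weak scatterers only the time-reversed triangle contributes. The term measured for $a\ll\lambda$ is thus an interference effect.

The time-reversed triangle also survives for $ka\gg1$, through forward diffraction at one of its corners. Without it, Eq. (2.13) would give $B=-\pi^2a^6/4$, so it reverses the sign. This does not conflict with the correspondence principle. Taking $n\to0$ first makes $l$ larger than the diffraction length $ka^2$, which is the opposite of the regime of the classical Lorentz gas.

**Electrons in helium.** At $T=4.2$ K, with $a=0.63$ Å and $\lambda=645$ Å, the bracket in Eq. (1.3) is about 26. Hence

$$
\delta\mu/\mu_B\approx0.080\,\chi . \tag{3.1}
$$

The prefactor of $\chi a/\lambda$ is about 80, whereas Ref. [7] estimated it to be of order unity. At the two ends of the proposed experimental window, the terms compare as follows.

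| $\chi$ | $\mu_{2\log}\chi^2\ln\chi$ | $\mu_2\chi^2$ | Eq. (3.1) |
|---|---|---|---|
| 0.1 | $-0.0042$ | $0.0024$ | $0.0080$ |
| 0.2 | $-0.0118$ | $0.0094$ | $0.016$ |

Within the hard-sphere model, the new term more than cancels the logarithm that is to be detected. A precision version of Schwarz's time-of-flight experiment [14] could therefore not be analyzed with the explicit terms of Eq. (1.1) alone. At fixed $n$, Eq. (1.3) depends on temperature only logarithmically, while the $\chi^2\ln\chi$ term varies essentially as $1/T$. This offers a way to separate the two.

The coefficient 8 in Eq. (1.3) comes from pair separations $a\ll r\ll\lambda$, so for finite-range scatterers it is independent of their internal structure. A similar $r^{-3}$ term underlies the logarithm in the theory of diffusion among absorbing spheres [15].

The constant in Eq. (1.3) is model dependent. A short-ranged pair distribution $g$ weights the close-pair integral by $g$, which adds $\frac12\int dy\,y^2(g-1)(c^2-2)$ to $J$. The polarization tail of the real electron–helium potential lies outside the present model. Both effects would have to be included in a fit to data.

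## APPENDIX A: PARTIAL-WAVE FORM OF THE VERTEX W

Let $\hat f$ be the integral operator on the unit sphere with kernel $f$. Let $\Pi_L$ project on angular momentum $L$. The scattering matrix is $S=1+ik\hat f/2\pi=\sum_Le^{2i\delta_L}\Pi_L$, and Eq. (2.6) is

$$
{\bf W}({\bf u},{\bf u}')=(2\pi/k)^2\,\langle{\bf u}|S\hat{\bf p}S^\dagger-\hat{\bf p}|{\bf u}'\rangle . \tag{A1}
$$

The operator $\hat{\bf p}$ changes $L$ by one. Define ${\bf X}_L({\bf u},{\bf u}')=4\pi\langle{\bf u}|\Pi_{L+1}\hat{\bf p}\,\Pi_L|{\bf u}'\rangle$, with ${\bf X}_{-1}=0$. The addition theorem gives

$$
{\bf X}_L({\bf u},{\bf u}')+{\bf X}_{L-1}({\bf u}',{\bf u})=(2L+1)P_L\,{\bf u}.
$$

Since $(2L+1)P_L=P'_{L+1}-P'_{L-1}$, induction yields ${\bf X}_L={\bf u}P'_{L+1}-{\bf u}'P'_L$. In Eq. (A1), ${\bf X}_L$ is multiplied by $e^{2i\Delta_L}-1$, and its transpose by the complex conjugate. Therefore

$$
{\bf W}=\frac{2\pi}{k^2}\sum_L\Big[-({\bf u}+{\bf u}')\sin^2\!\Delta_L\,(P'_{L+1}-P'_L)+i({\bf u}-{\bf u}')\sin\Delta_L\cos\Delta_L\,(P'_{L+1}+P'_L)\Big]. \tag{A2}
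$$

Its squared modulus is Eq. (1.2c).

Now consider hard spheres with $ka\gg1$, for which $Q=2\pi a^2$ and $Q_t=\pi a^2$. The differential cross section is $a^2/4$ plus the diffraction peak $a^2J_1^2(ka\theta)/\theta^2$.

With $b=L/ka<1$, one has $\sin^2\Delta_L=1-b^2$. At small $\alpha$,

$$
P'_{L+1}-P'_L\simeq LJ_0(L\alpha),\qquad P'_{L+1}+P'_L\simeq2LJ_1(L\alpha)/\alpha .
$$

The sums become Sonine integrals, and $w(\alpha)=Q_t^2\,\Phi(ka\alpha)$ with

$$
\Phi(q)=\left[8J_2(q)/q^2\right]^2+\left[4j_2(q)/q\right]^2 . \tag{A3}
$$

In units of $\pi^2a^6$, the two-site ring contributes $-1$ to $B$. The triangle with two reflections contributes $1/4$; its time-reversed part vanishes, because $w$ is confined to $\alpha\sim1/ka$.

If site 2 diffracts through a small angle $\theta$, then $\alpha_1+\alpha_3=\theta$ and the measure is $d\theta\,d\alpha_1$ with $0<\alpha_1<\theta$. Site 3 contributes equally. Together they give $(1+\Omega)/2$, where

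$$
\Omega=\int_0^\infty dq\;\Phi(q)\;2\int_q^\infty\frac{dv}{v^2}J_1^2(v). \tag{A4}
$$

The sum of the three contributions is Eq. (2.13). At $q=0,\frac12,\dots,4$ the integrand of Eq. (A4) is $0.849$, $0.590$, $0.352$, $0.176$, $0.073$, $0.026$, $0.009$, $0.004$, $0.002$. Simpson's rule gives $\Omega\approx0.82$.

## APPENDIX B: EVALUATION OF THE PAIR INTEGRALS

Each word supplies one factor $f$ per letter and one factor $e^{iKr}/r$ per step. The external plane waves give $e^{-i({\bf p}+{\bf p}')\cdot{\bf r}}$ in the first row of Table I and $e^{-i({\bf p}-{\bf p}')\cdot{\bf r}}$ in the second. In the other rows they give a single plane wave. The weighted angular averages are $j_0^2+j_1^2$, $j_0^2-j_1^2$, and $j_0$, respectively.

Put $v=Kr$. The first row requires $\int_0^\infty(j_0^2+j_1^2)\,dv=2\pi/3$.

For the second row, write $j_0^2-j_1^2=4\int_0^1d\tau\,\tau^3j_0(2\tau v)$, where $\tau$ is the sine of half the scattering angle. Then

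$$
\int_0^\infty dv\,e^{2iv}(j_0^2-j_1^2)=i\int_0^1d\tau\,\tau^2\ln\frac{1+\tau}{1-\tau}=\frac i3(1+2\ln2). \tag{B1}
$$

The last two rows combine through $\sin v\,(\cos3v+\cos v)=\frac12\sin4v$. For $Kr_1\ll1$ they give

$$
-2\nu\int_{Kr_1}^\infty\frac{dv}{v^2}\sin4v=8\nu\left[\ln(4Kr_1)+\gamma_E-1\right]. \tag{B2}
$$

These three results yield Eq. (2.16).

As a check, the Ward identity relates the table to the self-energy words 1212 and 12121. It requires that

$$
{\rm Im}\int d^3r\left[f^4e^{3iKr}j_0/r^3+f^5e^{4iKr}/r^4\right]
$$

equal $K$ times the integral of the table entries, with the angular weight replaced by 1. This replacement removes the $j_1^2$ terms. Both sides equal

$$
2\pi^2a^4-4\pi Ka^5\int_{Kr_1}^\infty\frac{dv}{v^2}\,(3\sin4v-2\sin2v).
$$

Finally we estimate $J$. Inserting $c_0=2y/(1+y)$ for $c$ in Eq. (2.17) gives exactly 2. Hence

$$
J=2+\frac12\int_0^\infty h\,dy,\qquad h=y^2(c^2-c_0^2).
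$$

For $y=2\cosh\xi\ge2$, the image series [16] is

$$
c=2\sinh\xi\sum_{j\ge1}\frac{(-1)^{j+1}}{\sinh j\xi}.
$$

At $2/y=0,\frac14,\frac12,\frac34,1$ it gives $y^2h/2=4,\ 2.84,\ 2.12,\ 1.60,\ 1.15$. Simpson's rule in the variable $2/y$ gives $\int_2^\infty h\,dy\approx2.26$.

For overlapping spheres we interpolate between the exact values

$$
c(0)=1,\quad c'(0)=\tfrac14,\quad c(\sqrt2)=2-\tfrac1{\sqrt2},\quad c(\sqrt3)=\tfrac52-\tfrac2{\sqrt3},\quad c(2)=2\ln2 .
$$

The cubic $1+y/4-0.035y^2+0.0033y^3$ reproduces them to within $2\times10^{-4}$, and gives $\int_0^2h\,dy\approx0.80$. Thus $J\approx3.5$.
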